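\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newenvironment{remark}
  {\begin{quote}\small\noindent\textbf{Remark.}\enspace}{\end{quote}}

\newcommand\A{\mathcal{A}}
\newcommand\Fair{\mathrm{Fair}}
\newcommand\Open{\mathrm{Open}}
\newcommand\Next{\mathrm{Next}}
\newcommand\sub{\subseteq}
\newcommand\res{{\upharpoonright}}
\newcommand\N{\mathbb{N}}

\title{Prophecy Variables and Compact Sets of Runs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The standard way to prove that one system implements another is by forward
  and backward simulations, that is, with history and prophecy variables.
  Abadi and Lamport gave sufficient conditions for this method to succeed.
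  We give a necessary and sufficient one, for arbitrary state spaces and
  arbitrary fairness properties: there must be an upper semicontinuous
  assignment of a non-empty compact set of matching abstract runs to each
  concrete run. One history variable and two prophecy variables then suffice,
  and two can be necessary.

  We deduce an exact completeness theorem. If $A$ is countable and weakly
  fair, the method proves that $C$ refines $A$ if and only if every finitely
  branching program that provably implements $C$ provably implements $A$. The
  same holds under finitely many strong fairness constraints when $A$ has
  finitely many hidden states and the fairness of $C$ is Borel. For finite
  systems, provability is decidable. For general countable strongly fair
  systems, the completeness statement is independent of ZFC, and
  equiconsistent with an inaccessible cardinal.

  This gives topological interpretations of backward simulation, prophecy and
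  fairness, as asked for by Hancock and Hyvernat. In their category of
  interfaces, adding backward simulations yields exactly the Scott continuous
  maps.
\end{abstract}

\section{Introduction, preliminaries and notation}

A programmer who claims that a component implements a specification usually
supports the claim with a relation between the states of the two, checked one
step at a time. If the specification takes its decisions no earlier than the
component, a forward simulation will do. If it takes some of them earlier, the
proof has to guess, and one uses a backward simulation or a prophecy variable.
Guessing comes with a finiteness condition, because it is K\"onig's lemma that
assembles the guesses into an infinite run.

Hancock and Hyvernat \cite{HH} identified forward simulations between
interfaces with the continuous relations of Sambin's basic topology. They
ended by asking for the topological meaning of backward simulation, of
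prophecy variables and of fairness. Behind this lies an older question:
\emph{which refinements can the method prove?}

The classical answer is the theorem of Abadi and Lamport \cite{AL}. Every
inclusion of traces is provable if the implementation is machine closed, and
the specification has finite invisible nondeterminism and is internally
continuous. The last condition says roughly that the fairness of a run can be
read off from its trace. Variants of this theorem, also with sufficient
conditions, are in \cite{Jonsson,EdR,LV}. One can dispense with most of the
conditions by changing the method, and guessing the whole infinite future at
once \cite{Hesselink,Schellhorn}. We know of no earlier necessary and
sufficient condition for forward and backward simulation under fairness.

Write $C\le A$ when some chain of forward and backward simulations leads from
$C$ to $A$. Our central result (theorem~\ref{thm:main}) is that $C\le A$ holds
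exactly when there is a \emph{compact matching} from the fair runs of $C$ to
those of $A$. It has no hypotheses, and it provides a normal form for proofs.

A matching, like a proof, is something uniform. Can its existence be tested
one implementation at a time? Call a finitely branching system without
fairness assumptions a \emph{program}, and write $C\sqsubseteq A$ when every
program $P$ with $P\le C$ has $P\le A$. Clearly $C\le A$ implies
$C\sqsubseteq A$. The converse is the completeness property we study, and it
depends on the fairness in~$A$.
\begin{center}\small
\begin{tabular}{l|l|l}
  $A$ & $C$ & $C\sqsubseteq A\Rightarrow C\le A$\\ \hline
  countable, weakly fair & arbitrary & true (theorem \ref{thm:weak})\\[2pt]
  finitely many hidden states and & Borel fairness
      & true (theorem \ref{thm:finite})\\
  strong fairness constraints & &\\[2pt]
  countable, strongly fair & the same
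      & independent (theorem \ref{thm:indep})
\end{tabular}
\end{center}

Theorem~\ref{thm:main} makes the theory of compact-covering maps available,
and we owe a good deal to it. The topological content of
theorem~\ref{thm:weak} is essentially known
\cite{Christensen,Michael,JW}; we give a direct proof.
Theorem~\ref{thm:indep} transfers a theorem of Debs and Saint Raymond
\cite{DSR01}. Theorem~\ref{thm:finite} needs a further idea, which is that a
compact set of fair runs can be thinned \emph{on line} to one history per
state. On the programming side, the closest work is that of Hutagalung, Lange
and Lozes \cite{HLL}, who relate buffered simulation of finite B\"uchi
automata to single-valued continuous maps between runs.

\subsection{Plan of the paper}

Section~\ref{sec:is} interprets backward simulation in the category
of~\cite{HH}. It motivates what follows but is not needed for it.
Section~\ref{sec:spec} adds observations and fairness, and recalls the proof
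method. Section~\ref{sec:top} characterizes what the method proves, and shows
that the fairness properties it can eliminate are exactly the $G_\delta$ sets.
Section~\ref{sec:compl} contains the three results of the table. We end with
some questions.

\subsection{Mathematical framework}

Unlike \cite{HH}, we work classically, in ZFC. Apart from textbook material on
topology and on $\omega$-automata \cite{Kechris,Thomas}, we use three results
without proof: Borel determinacy, the B\"uchi--Landweber theorem, and the
theorem of Debs and Saint Raymond. Each is stated where it is used.

\subsection{Notation}

We write $|u|$ for the length of a word, $x\res n$ for the prefix of length
$n$, and $\preceq$ for the prefix order. The space $S^\omega$ is a product of
discrete spaces, with basic opens $[u]=\{x\mid u\preceq x\}$. A closed subset
is compact iff it has finitely many prefixes of each length.

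A set $G\sub S^\omega$ is $G_\delta$ iff there is a set $M$ of non-empty words
such that $G$ consists of the sequences with infinitely many prefixes in~$M$.
(This is Landweber's observation. If $G=\bigcap_k G_k$ with $G_k$ open, put
$u$ in $M$ when the greatest $k\le|u|$ with $[u]\sub\bigcap_{j<k}G_j$ is
larger than it was for the preceding prefix.)

A set-valued map $\Phi$ is \emph{usco} if its values are non-empty and compact,
and $\{x\mid\Phi(x)\sub V\}$ is open for every open $V$. Continuous functions
are usco, usco maps compose, and the image $\bigcup_{x\in K}\Phi(x)$ of a
compact set is compact. A map between complete lattices is \emph{Scott
continuous} if it preserves directed joins.

\section{Backward simulations between interfaces}\label{sec:is}

\subsection{Motivations and basic definitions}

An interaction structure $w$ on $S$ gives for each state $s$ a set of commands
$a$, for each command a set of responses $d$, and next states $s[a/d]$. Put
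$w(U)=\{s\mid\exists a\,\forall d\ s[a/d]\in U\}$, and let $\A_w(U)$ be the
least $X\supseteq U$ with $w(X)\sub X$. The sets $\A_w(U)$ form the complete
lattice $\Open(w)$, in which $\bigvee_i U_i=\A_w(\bigcup_i U_i)$.

A general (forward) simulation of $w_h$ by $w_l$ is a relation $Q$ such that
$Q(s)\sub\A_l\bigl(\bigcup_d Q(s[a/d])\bigr)$ for all $s$ and $a$. It
satisfies $Q(\A_h U)\sub\A_l(QU)$, and so induces a map $U\mapsto\A_l(QU)$ of
opens that preserves all joins~\cite{HH}.

In a backward simulation, one low-level state serves finitely many high-level
clients at once. Responses may cause some clients to be discarded and others
to be duplicated.

\begin{defn}
  A \emph{plan} $p$ for a finite set $F\sub S_h$ chooses for each $s\in F$
  either to wait or to issue a command $a_s$. The set $\Next(p)$ consists of
  the waiting states and all the states $s[a_s/d]$.

  Let $R$ assign a finite set $R(l)\sub S_h$ to each $l\in S_l$, and put
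  $[R]U=\{l\mid R(l)\sub U\}$. We call $R$ a \emph{finite backward simulation}
  if $l\in\A_l\bigl([R]\Next(p)\bigr)$ for each $l$ and each plan $p$ for
  $R(l)$. It induces the map $U\mapsto\A_l([R]U)$ of opens.
\end{defn}
\noindent
The condition is equivalent to $[R]\bigl(U\cup w_h(U)\bigr)\sub\A_l([R]U)$ for
all $U$, which is backward data refinement up to hidden interactions.

\subsection{The induced maps}

\begin{thm}\label{thm:scott}
  A map $t:\Open(w_h)\to\Open(w_l)$ is a composite of maps induced by general
  simulations and finite backward simulations iff it is Scott continuous.
\end{thm}
\begin{proof}
  Let $R$ be a finite backward simulation. Then $[R]$ preserves directed
  unions. The set $\A_h(U)$ is reached from $U$ by transfinite iteration of
  $X\mapsto X\cup w_h(X)$, so induction on the stages gives
  $[R]\A_h(U)\sub\A_l([R]U)$. For a directed family of opens we get
  \[
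    \textstyle
    \A_l[R]\bigl(\bigvee_i U_i\bigr)=\A_l[R]\bigl(\bigcup_i U_i\bigr)
    =\bigvee_i\A_l[R]U_i .
  \]
  Hence every composite is Scott continuous.

  Conversely, let $w^\dagger$ have the finite subsets of $S_h$ as states and
  the plans as commands. A response to $p$ is a finite subset of $\Next(p)$,
  and becomes the next state. Then $R(F)=F$ is a finite backward simulation of
  $w_h$ by $w^\dagger$. Put $Q(F)=t(\A_hF)$. If $p$ is a plan for $F$, then
  $F\sub\A_h(\Next(p))$, which is the directed join of the $\A_hF'$ over the
  responses $F'$. Thus $Q(F)\sub\A_l\bigl(\bigcup_{F'}Q(F')\bigr)$, and $Q$ is
  a general simulation of $w^\dagger$ by $w_l$. The composite sends an open
  $U$ to the join of the $t(\A_hF)$ for finite $F\sub U$, which is $t(U)$.
\end{proof}

\begin{remark}
  Presenting a lattice by finite sets of generators and directed covers is the
  idea of the double coverage theorem of Vickers and Townsend \cite{VT}.
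  Combining the two kinds of simulation in one continuous predicate
  transformer goes back to Gardiner and Morgan \cite{GM}.
\end{remark}

\section{Specifications and simulations}\label{sec:spec}

\subsection{Observations and fairness}

To speak of prophecy we must say what is visible, and to speak of fairness we
need infinite runs. Fix a set $O$ of observations.

\begin{defn}
  A \emph{specification} $A$ consists of a set $S_A$ of states, a subset of
  initial states, a transition relation $\to$, a map $o:S_A\to O$, and an
  arbitrary set $\Fair(A)$ of runs. Here a \emph{run} is an infinite path from
  an initial state, and a \emph{history} is a finite one (or the empty word).
  Applying $o$ to a run or history gives its \emph{trace}. The traces of $A$
  are those of its fair runs.
\end{defn}
\noindent
An interaction structure yields a specification once we say what is observed
and what is fair. The states are the triples $(s,a,d)$, and the transitions
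are $(s,a,d)\to(s[a/d],a',d')$.

We say that $A$ is
\begin{itemize}
\item \emph{weakly fair} if its fair runs are those that visit each of
  countably many sets $F_i$ infinitely often (so $\Fair(A)$ is $G_\delta$);
\item \emph{strongly fair} if there are countably many \emph{constraints}
  $(E_i,F_i)$, and a run is fair iff for each $i$ it visits $E_i$ finitely
  often or $F_i$ infinitely often (so $\Fair(A)$ is $\mathbf\Pi^0_3$);
\item a \emph{program} if it has finitely many initial states, is finitely
  branching, and all its runs are fair (so $\Fair(A)$ is compact).
\end{itemize}
It has \emph{finite} (or \emph{countable}) \emph{invisible nondeterminism} if
only finitely (or countably) many histories have any given trace.

\subsection{The proof method}

\begin{defn}
  Let $R\sub S_C\times S_A$ relate only states with the same observation.
  Suppose that every run of $A$ that is pointwise related to a fair run of $C$
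  is fair. Then $R$ is a \emph{forward simulation} from $C$ to $A$ if
  \begin{enumerate}
  \item[(F1)] every initial $c$ is related to some initial $a$;
  \item[(F2)] if $cRa$ and $c\to c'$, there is $a'$ with $a\to a'$ and $c'Ra'$.
  \end{enumerate}
  It is a \emph{backward simulation} if
  \begin{enumerate}
  \item[(B1)] if $c$ is initial and $cRa$, then $a$ is initial;
  \item[(B2)] if $c\to c'$ and $c'Ra'$, there is $a$ with $a\to a'$ and $cRa$;
  \item[(B3)] for each $x\in\Fair(C)$, the set $R(x_n)$ is finite and
    non-empty for infinitely many $n$.
  \end{enumerate}
  We write $C\le A$ if a finite chain of such simulations, through arbitrary
  specifications, leads from $C$ to $A$.
\end{defn}
\noindent
These are the simulations of Jonsson \cite{Jonsson} and Hesselink
\cite{Hesselink}, in lock-step form. Hidden steps are added in
section~\ref{sec:hidden}.

A \emph{refinement mapping} is a forward simulation that is a function. We say
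that $B$ \emph{extends} $C$ by $\pi:S_B\to S_C$ if $\pi$ preserves
observations, initial states and transitions, and a run of $B$ is fair iff its
image is. The extension adds a \emph{history variable} if the converse of
$\pi$ is a forward simulation, and a \emph{prophecy variable} if it is a
backward simulation. A prophecy variable is \emph{finite} if all fibres of
$\pi$ are finite. This is the case considered in \cite{AL}, except that we ask
for non-empty fibres only along fair runs.

The \emph{unfolding} of $C$, whose states are the non-empty histories of $C$,
adds a history variable. The next construction predicts the run up to the next
``marked'' history.

\begin{defn}
  Let $M$ be a set of non-empty histories of $C$. The states of $C_M$ are the
  pairs $(v,n)$ with $v\in M$ and $1\le n\le|v|$, such that no proper prefix
  of $v$ of length at least $n$ is in $M$. The state is initial if $n=1$, and
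  $(v,n)\to(v',n+1)$ if $v\preceq v'$. Observations and fairness are defined
  so that $C_M$ extends the unfolding of $C$ by $(v,n)\mapsto v\res n$.
\end{defn}

\begin{lem}\label{lem:look}
  If every fair run of $C$ has infinitely many prefixes in $M$, then $C_M$
  adds a prophecy variable to the unfolding of $C$.
\end{lem}
\begin{proof}
  (B1) is clear. For (B2), the predecessor of $(v',n+1)$ is $(v,n)$, where $v$
  is the shortest prefix of $v'$ in $M$ of length at least $n$. For (B3), the
  fibre over $u\in M$ is $\{(u,|u|)\}$.
\end{proof}

\section{The link with topology}\label{sec:top}

\subsection{Compact matchings}

\begin{defn}
  A \emph{compact matching} from $C$ to $A$ is an usco map $\Phi$ from
  $\Fair(C)$ to $\Fair(A)$ such that $o(z)=o(x)$ for all $z\in\Phi(x)$.
\end{defn}

We shall build matchings from finite approximations.

\begin{lem}\label{lem:konig}
  For $k\in\N$, let $P_k$ be a locally constant function from $\Fair(C)$ to
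  non-empty finite sets of histories of $A$. Suppose that for each $x$:
  \begin{enumerate}
  \item each $v\in P_k(x)$ has $|v|\ge k$ and $o(v)\preceq o(x)$;
  \item each member of $P_{k+1}(x)$ extends a member of $P_k(x)$;
  \item each run in $\Phi(x)=\bigcap_k\bigcup_{v\in P_k(x)}[v]$ is fair.
  \end{enumerate}
  Then $\Phi$ is a compact matching.
\end{lem}
\begin{proof}
  The set $\Phi(x)$ consists of runs with trace $o(x)$. It is closed, has
  finitely many prefixes of each length, and is non-empty by K\"onig's lemma.

  Let $V\supseteq\Phi(x)$ be open in $S_A^\omega$, and put
  $B_k=\{v\in P_k(x)\mid[v]\not\sub V\}$. Each member of $B_{k+1}$ extends a
  member of $B_k$. If no $B_k$ were empty, K\"onig's lemma would give a point
  of $\Phi(x)$ with no neighbourhood inside $V$. So some $B_k$ is empty, and
  then $\Phi(x')\sub V$ whenever $P_k(x')=P_k(x)$.
\end{proof}

\begin{prop}\label{prop:sound}
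  If $C\le A$, there is a compact matching from $C$ to $A$.
\end{prop}
\begin{proof}
  Matchings compose, so we need only treat a single simulation $R$.

  If $R$ is forward, fix choice functions for (F1) and (F2). They lift each
  history of $C$ to a pointwise related history of $A$, compatibly with
  prefixes. Let $P_k(x)$ consist of the lift of $x\res k$.

  If $R$ is backward, fix a choice function for (B2). Given $x$, let
  $m_0<m_1<\cdots$ be the times at which $R(x_m)$ is finite and non-empty. Let
  $P_k(x)$ consist of the paths $a_0\cdots a_{m_k}$ obtained by starting from
  some $a_{m_k}\in R(x_{m_k})$ and following the choice function backwards.
  They are histories by (B1), and $P_k(x)$ depends only on
  $x_0\cdots x_{m_k}$.

  In both cases the runs in $\Phi(x)$ are pointwise related to $x$, hence
  fair, and lemma~\ref{lem:konig} applies.
\end{proof}

\subsection{Two prophecies suffice}

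Given a compact matching $\Phi$ and a history $u$ of $C$, put
\[
  T_k(u)=\{\,z\res k\mid u\preceq x\in\Fair(C),\ z\in\Phi(x)\,\}.
\]
This is what is known of the first $k$ abstract states once $u$ has been seen.
It is non-empty iff $u$ is a prefix of a fair run. We have:
\begin{enumerate}
\item[(T1)] if $u\preceq u'$, $k\le k'$ and $p\in T_{k'}(u')$, then
  $p\res k\in T_k(u)$;
\item[(T2)] if $|u|\ge k$, the members of $T_k(u)$ have trace $o(u\res k)$;
\item[(T3)] if $x$ is fair, then for all large $m$ the set $T_k(x\res m)$ is
  equal to the finite set $\{z\res k\mid z\in\Phi(x)\}$.
\end{enumerate}
For (T3), apply upper semicontinuity to $\bigcup_{z\in\Phi(x)}[z\res k]$.

The difficulty is that $T_n(x\res n)$ may be infinite for every $n$, so that it
cannot serve as the range of a prophecy variable. The remedy is to predict
first a piece of the \emph{concrete} run, long enough to make the set finite.
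The two variables are then finite at different times: the first at the end of
each piece, and the second at its beginning.

\begin{thm}\label{thm:main}
  For any specifications $C$ and $A$, the following are equivalent:
  \begin{enumerate}
  \item $C\le A$;
  \item there is a compact matching from $C$ to $A$;
  \item by adding to $C$ one history variable and then two prophecy variables,
    one obtains a specification with a refinement mapping to $A$.
  \end{enumerate}
  If $A$ has finite invisible nondeterminism, or if $C$ is a program, then one
  finite prophecy variable is enough in point 3.
\end{thm}
\begin{proof}
  3$\Rightarrow$1 is trivial, and 1$\Rightarrow$2 is
  proposition~\ref{prop:sound}. Let $\Phi$ be a compact matching.

  \emph{First prophecy.} Define $M$ by recursion on length. For a non-empty
  history $u$, let $l$ be the length of its longest proper prefix in $M$, or
  $0$ if there is none. Put $u$ in $M$ iff $T_{l+1}(u)$ is finite. By (T3),
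  every fair run has infinitely many prefixes in $M$. By lemma~\ref{lem:look},
  $C_M$ is obtained from $C$ by adding a history variable and a prophecy
  variable.

  \emph{Second prophecy.} Let $D$ have as states the triples $(v,n,p)$, where
  $(v,n)$ is a state of $C_M$ and $p\in T_n(v)$. The state is initial if
  $n=1$. Put
  \[
    (v,n,p)\to(v',n+1,p')\quad\text{iff}\quad v\preceq v'
    \text{ and } p\preceq p'.
  \]
  Define observations and fairness so that $D$ extends $C_M$ by projection.
  Condition (B1) is clear. Condition (B2) holds with $p=p'\res n$, by (T1).

  For (B3), take a fair run of $C_M$, lying over $x\in\Fair(C)$. Let $u$ and
  $v$ be consecutive prefixes of $x$ in $M$. The run passes through
  $(v,|u|+1)$. The fibre over this state is $T_{|u|+1}(v)$, which is finite
  since $v\in M$, and non-empty since $x$ is fair. There are infinitely many
  such pairs $u,v$.

  \emph{Refinement mapping.} Send $(v,n,p)$ to the last state of $p$. This
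  preserves initial states and transitions, and preserves observations by
  (T2). Let $(v_n,n,p_n)_{n\ge1}$ be a fair run of $D$. The $v_n$ converge to
  some $x\in\Fair(C)$, and the image of the run is the limit $z$ of the $p_n$.
  For $k\le n$, (T1) gives $z\res k\in T_k(x\res n)$. By (T3), $z\res k$ is
  therefore a prefix of a member of $\Phi(x)$. As $\Phi(x)$ is closed,
  $z\in\Phi(x)\sub\Fair(A)$.

  In the two special cases, $T_{|u|}(u)$ is always finite. In the first this
  follows from (T2), and in the second from compactness of the image of
  $\Fair(C)$. Then $M$ contains all non-empty histories, $C_M$ is just the
  unfolding, and the remaining prophecy variable is finite.
\end{proof}

\begin{remark}
  The lock-step form of the theorem of \cite{AL} follows. Let $A$ have finite
  invisible nondeterminism. Internal continuity says that a limit of fair runs
  is fair as soon as its trace is a trace of $A$. If the traces of $C$ are
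  traces of $A$, apply lemma~\ref{lem:konig} with $P_k(x)$ the set of prefixes
  of fair runs of $A$ that have trace $o(x)\res k$.
\end{remark}

\begin{prop}\label{prop:two}
  There are countable $C$ and $A$, with all runs fair, such that $C\le A$ but
  every chain from $C$ to $A$ contains at least two backward simulations.
\end{prop}
\begin{proof}
  Let $C$ have states $\N$, with $o(m)=m$ and all transitions. Let $A$ have
  states $\N^2$, with $o(m,m')=m$ and transitions $(m,m')\to(m',k)$. All
  states are initial. Thus $A$ always knows its next output. The map
  $x\mapsto(x_n,x_{n+1})_n$ is continuous, so $C\le A$.

  Suppose that a chain consists of forward simulations and one backward
  simulation $R$, from $B$ to $B'$. (If there is none, insert an identity.)
  The simulations before $R$ lift each $x$ to a fair run $\lambda(x)$ of $B$,
  with $\lambda(x)_n$ depending only on $x_0\cdots x_n$. Fix $x$, and $n$ such
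  that $R(\lambda(x)_n)$ is finite. For each $k$, let $x^k$ agree with $x$ up
  to time $n$ and have $x^k_{n+1}=k$. By the proof of
  proposition~\ref{prop:sound}, some run $z^k$ of $B'$ is pointwise related to
  $\lambda(x^k)$. There are $k\ne k'$ with $z^k_n=z^{k'}_n$. So $B'$ has a
  reachable state with successors whose observations differ. By (F1) and (F2),
  the remaining simulations produce such a state in $A$, which has none.
\end{proof}

\subsection{Hidden steps}\label{sec:hidden}

Suppose now that some observation $\tau$ is silent, and let $\bar o(x)$ be the
finite or infinite word obtained by erasing $\tau$ from $o(x)$. As with the
general simulations of \cite{HH}, we let one concrete step be matched by a
finite sequence of abstract steps.

The states of $A^*$ are the pairs of words $(h,v)$ such that $hv$ is a history
of $A$ and $v$ contains at most one non-silent state. The observation is that
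of this state if there is one, and $\tau$ otherwise. The pair is initial if $h$
is empty, and the transitions are $(h,v)\to(hv,v')$. A run is fair if its
segments $v$ concatenate to an infinite fair run of $A$. Write $C\le^*A$ if
there is a chain $C=B_0,\dots,B_n=A$ with $B_i\le B_{i+1}^*$ for all $i<n$.

\begin{prop}\label{prop:hidden}
  We have $C\le^*A$ iff there is an usco map from $\Fair(C)$ to $\Fair(A)$
  that preserves $\bar o$, iff $C\le A^*$.
\end{prop}
\begin{proof}
  Concatenation $\Fair(B^*)\to\Fair(B)$ is continuous and preserves $\bar o$.
  So $C\le^*A$ gives such an usco map $\Phi$, by
  proposition~\ref{prop:sound}.

  When $\bar o(x)=\bar o(z)$, cut $z$ into consecutive segments, one for each
  $x_n$. If $x_n$ is not silent, take what remains of $z$ up to and including
  the next non-silent state. If $x_n$ is silent, take the next state of $z$ if
  it is silent, and the empty segment otherwise. The segments exhaust $z$,
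  whether $\bar o(x)$ is finite or not. They form a run of $A^*$ with trace
  $o(x)$, which depends continuously on $(x,z)$. Cutting all $z\in\Phi(x)$
  thus gives a compact matching from $C$ to $A^*$. Hence $C\le A^*$ by
  theorem~\ref{thm:main}, and this implies $C\le^*A$.
\end{proof}

\subsection{Which fairness properties can be eliminated}

Fairness is often removed by introducing a scheduler with unbounded choices
\cite{AO}. We can say when this is a \emph{provable} equivalence. For
$W\sub O^\omega$, let $\widehat W$ have states $O$, all initial, with $o$ the
identity, all transitions, and fair runs~$W$.

\begin{prop}\label{prop:gdelta}
  The following are equivalent:
  \begin{enumerate}
  \item $W$ is a $G_\delta$ set;
  \item $\widehat W\le B\le\widehat W$ for some $B$ in which all runs are fair;
  \item $\widehat W\le B\le\widehat W$ for some weakly fair $B$.
  \end{enumerate}
\end{prop}
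\begin{proof}
  If $\Fair(C)$ is $G_\delta$, choose $M$ so that the fair runs are those with
  infinitely many prefixes in $M$. Then all runs of $C_M$ are fair, and
  $C\le C_M\le C$. This gives 1$\Rightarrow$2 and 3$\Rightarrow$2, while
  2$\Rightarrow$3 is trivial.

  For 2$\Rightarrow$1, take a compact matching from $\widehat W$ to $B$. Let
  $G_k$ be the union of the $[u]$ such that $|u|\ge k$ and $T_k(u)$ is finite
  and non-empty. By (T3), $W\sub\bigcap_kG_k$. Conversely, let
  $x\in\bigcap_kG_k$. Every prefix of $x$ is a prefix of a member of $W$. So,
  as $n$ grows, the sets $T_k(x\res n)$ are non-empty, decreasing and
  eventually finite. Let $P_k$ be their eventual value. By (T1), (T2) and
  K\"onig's lemma, the $P_k$ yield a run of $B$ with trace $x$. This run is
  fair, so $x\in W$.
\end{proof}
\noindent
For example, ``eventually always $0$'' is not provably equivalent to any
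specification without fairness, although it has the same traces as one. This
description of fairness complements the one by co-meagre sets in \cite{VV}.

\section{Completeness}\label{sec:compl}

\subsection{Programs}

Recall that $C\sqsubseteq A$ means that every program $P\le C$ satisfies
$P\le A$. By theorem~\ref{thm:main}, this relation would be the same if we
allowed only finite prophecy variables. For sets of runs, say that $L$
\emph{matches} $K$ if $o(K)\sub o(L)$.

\begin{lem}\label{lem:programs}
  A program $P$ satisfies $P\le A$ iff $\Fair(P)$ is matched by a compact
  subset of $\Fair(A)$. Consequently, $C\sqsubseteq A$ iff every compact subset
  of $\Fair(C)$ is matched by a compact subset of $\Fair(A)$.
\end{lem}
\begin{proof}
  If $P\le A$, take the image of $\Fair(P)$ under a compact matching. If a
  compact $L\sub\Fair(A)$ matches $\Fair(P)$, apply lemma~\ref{lem:konig} to
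  the prefixes of members of $L$ with trace $o(x)\res k$, and then
  theorem~\ref{thm:main}. For the second assertion, note that the non-empty
  prefixes of the members of a compact $K\sub\Fair(C)$ are the states of a
  program $P_K\le C$ with traces $o(K)$.
\end{proof}

\begin{remark}
  Trace inclusion is strictly weaker, even for finite systems. Let $P$ tick
  until it chooses to stop, if it ever does. Let $A$ decide in secret at the
  start whether it will stop, with a weak fairness condition that holds it to
  a decision to stop. They have the same traces. But the runs of $A$ that stop
  later and later converge to an unfair run, so $P\not\le A$.
\end{remark}

\subsection{Weak fairness}

Under weak fairness, provability can be expressed without mentioning points,
in the same terms as in theorem~\ref{thm:scott}.

\begin{thm}\label{thm:weak}
  Let $C$ be arbitrary and let $\Fair(A)$ be $G_\delta$. The following are
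  equivalent:
  \begin{enumerate}
  \item $C\le A$;
  \item there is a Scott continuous map $t$ from the open sets of $\Fair(A)$
    to those of $\Fair(C)$ such that $t(o^{-1}W)=o^{-1}W$ for every open
    $W\sub O^\omega$.
  \end{enumerate}
  If $A$ has countable invisible nondeterminism, they are also equivalent to:
  \begin{enumerate}
  \item[3.] $C\sqsubseteq A$.
  \end{enumerate}
\end{thm}
\begin{proof}
  1$\Rightarrow$3 is trivial. For 1$\Rightarrow$2, take a compact matching and
  put $t(V)=\{x\mid\Phi(x)\sub V\}$. It is Scott continuous because each
  $\Phi(x)$ is compact. It commutes with $o^{-1}$ because $\Phi(x)$ is a
  non-empty set of runs with trace $o(x)$.

  \smallskip
  2$\Rightarrow$1. Write $\Fair(A)=\bigcap_kG_k$ with $G_k$ open in
  $S_A^\omega$. For a finite set $P$ of histories, let
  $V(P)=\Fair(A)\cap\bigcup_{v\in P}[v]$. Say that a finite set $P'$ of
  histories \emph{$k$-refines} $P$ if each $v\in P'$ properly extends a member
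  of $P$ and has $[v]\sub G_k$. Then $V(P)$ is the directed union of these
  $V(P')$, so $t(V(P))$ is the union of the open sets $t(V(P'))$.

  We define locally constant functions $P_k$ with $x\in t(V(P_k(x)))$. Let
  $P_0(x)$ contain only the empty history; the case $W=O^\omega$ gives the
  required property. Given $P_k(x)$, let $u$ be the shortest prefix of $x$
  such that
  \[
    [u]\cap\Fair(C)\sub t(V(P'))\quad\text{for some $P'$ that $k$-refines }
    P_k(x).
  \]
  Let $P_{k+1}(x)$ be the first such $P'$ in a fixed well-ordering. Any $x'$
  that extends $u$ and has $P_k(x')=P_k(x)$ leads to the same choices. So
  $P_{k+1}$ is locally constant.

  Let $W=\bigcup_{v\in P_k(x)}[o(v)]$. Then $V(P_k(x))\sub o^{-1}W$, hence
  $x\in t(o^{-1}W)=o^{-1}W$. Thus the sets
  $\{v\in P_k(x)\mid o(v)\preceq o(x)\}$ are non-empty. They satisfy the
  hypotheses of lemma~\ref{lem:konig}, since a run with a prefix in each of
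  them lies in every $G_k$. We conclude by theorem~\ref{thm:main}.

  \smallskip
  3$\Rightarrow$2. Let $x\in t(V)$ iff $x$ has a neighbourhood $N$ in
  $\Fair(C)$ such that every compact subset of $N$ is matched by a compact
  subset of $V$. Clearly $t(V)$ is open, $t$ is monotone, and
  $t(o^{-1}W)\sub o^{-1}W$. If $K$ and $L$ are compact and $L$ matches $K$,
  then so does the compact set $L\cap o^{-1}(o(K))$. With
  lemma~\ref{lem:programs}, this gives $o^{-1}W\sub t(o^{-1}W)$.

  Let $V$ be the union of a directed family of opens, and let $x\in t(V)$ with
  neighbourhood $N$. Suppose that $x\notin t(V')$ for every $V'$ in the
  family. The space $Z$ of fair runs of $A$ with trace $o(x)$ has a countable
  base. So the family contains a sequence $V_0\sub V_1\sub\cdots$ that covers
  $Z\cap V$. For each $n$, choose a compact $K_n\sub N\cap[x\res n]$ that is
  not matched by any compact subset of $V_n$.

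  The set $\{x\}\cup\bigcup_nK_n$ is a compact subset of $N$, so it is matched
  by a compact $L\sub V$. For some $m$ we have $L\cap Z\sub V_m$. The compact
  set $o(L\setminus V_m)$ does not contain $o(x)$, so it misses
  $[o(x)\res n]$ for some $n\ge m$. Then $L\cap o^{-1}(o(K_n))$ is a compact
  subset of $V_n$ that matches $K_n$, a contradiction.
\end{proof}

\begin{remark}
  The map $t$ plays the r\^ole of Michael's tri-quotient assignments
  \cite{Michael}. Countability cannot be dropped from point 3. Let
  $C=\widehat{\N^\omega}$, and let $A$ be the disjoint union of the programs
  $P_K$ for all compact $K\sub\N^\omega$. Then $C\sqsubseteq A$. A compact
  matching would send some non-empty open set into finitely many summands,
  which is impossible since $\N^\omega$ is nowhere locally compact.
\end{remark}

For weakly fair specifications, we can now replace the hypotheses of Abadi and
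Lamport by a single one that is also necessary.

\begin{cor}
  Let $A$ be weakly fair, with countable invisible nondeterminism. The
  following are equivalent:
  \begin{enumerate}
  \item $C\le A$ for every specification $C$ whose traces are traces of $A$;
  \item $P\le A$ for every program $P$ whose traces are traces of $A$;
  \item every compact set of traces of $A$ is contained in $o(L)$ for some
    compact $L\sub\Fair(A)$.
  \end{enumerate}
\end{cor}
\begin{proof}
  1$\Rightarrow$2 is trivial. Every compact set of traces is the set of traces
  of a program, so 2$\Rightarrow$3 follows from lemma~\ref{lem:programs}. For
  3$\Rightarrow$1, that lemma gives $C\sqsubseteq A$, and
  theorem~\ref{thm:weak} applies.
\end{proof}

\begin{cor}
  Let $A$ be countable and weakly fair. Then $C\le^*A$ iff every program
  $P\le^*C$ satisfies $P\le^*A$.
\end{cor}
\begin{proof}
  One direction is transitivity. For the other, a program $P\le C$ has
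  $P\le^*C$, hence $P\le A^*$ by proposition~\ref{prop:hidden}. So
  $C\sqsubseteq A^*$. Now $A^*$ is countable. Its runs with infinitely many
  non-empty segments form a $G_\delta$ set, on which concatenation is
  continuous. So $\Fair(A^*)$ is $G_\delta$, and theorem~\ref{thm:weak} gives
  $C\le A^*$.
\end{proof}

\subsection{Strong fairness with finitely many hidden states}

Say that $A$ has \emph{finitely many hidden states} if, for some $k$, the
histories with any given trace end in at most $k$ different states. This is
the case when a state consists of an arbitrary visible part and a hidden part
from a finite set.

In this section $A$ has finitely many hidden states and finitely many strong
fairness constraints. A deterministic finite parity automaton can check the
constraints \cite{Thomas}. Adding its state to $A$ adds a history variable,
and keeps the number of hidden states finite. So we may assume that states
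have \emph{priorities} in $\{0,\dots,d\}$, and that a run is fair iff the
least priority it sees infinitely often is even.

\begin{defn}
  In round $n$ of the \emph{prophecy game}, the Demon plays a state $x_n$ of
  $C$. The Angel replies with a set $Q_n$ of states of $A$ with observation
  $o(x_n)$. If $n=0$, these must be initial. If $n>0$, she also gives a map
  $f_n:Q_n\to Q_{n-1}$ with $f_n(q)\to q$ for all $q$.

  A \emph{thread} is a sequence of states $q_n\in Q_n$ with
  $f_{n+1}(q_{n+1})=q_n$. The Angel wins if $x\notin\Fair(C)$, or if every
  $Q_n$ is non-empty and every thread is a fair run.
\end{defn}
\noindent
Each $Q_n$ is a subset of the at most $k$ states reachable with the current
trace. So the Angel always has finitely many moves, among them the empty set.

Here she may keep only one history for each state, whereas a compact set of
runs may contain many. She has to choose among them without knowing the
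future, and careless choices splice fair runs into an unfair one. We guide her
with the ordinal signatures used for parity games \cite{EJ}: she keeps the
history with the \emph{largest} signature.

\begin{lem}\label{lem:thin}
  Let $L\sub\Fair(A)$ be compact. The Angel has a strategy under which all
  threads are fair, and all $Q_n$ are non-empty whenever $o(x)\in o(L)$.
\end{lem}
\begin{proof}
  Let $T$ be the tree of non-empty prefixes of members of $L$. Its infinite
  branches are in $L$. The priority of $v\in T$ is that of its last state.

  For odd $p$, write $v\succ_pv'$ if $v$ is a proper prefix of $v'\in T$ and
  the least priority of the $u$ with $v\preceq u\prec v'$ is $p$. An infinite
  chain would give an unfair branch. So we can define ordinals
  $\mu_p(v)=\sup\{\mu_p(v')+1\mid v\succ_pv'\}$. Let $\mu^r(v)$ be the tuple
  of the $\mu_p(v)$ for odd $p\le r$, in increasing order of $p$, and compare
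  tuples lexicographically.

  Let $v$ have priority $r$, and let $v'$ be a child of $v$. For odd $p\le r$,
  $v'\succ_pv''$ implies $v\succ_pv''$, so $\mu_p(v)\ge\mu_p(v')$. If $r$ is
  odd, then $v\succ_rv'$. Hence
  \begin{equation}\label{eq:sig}
    \mu^r(v)\ge\mu^r(v'),\quad\text{strictly if $r$ is odd.}
  \end{equation}

  In round $n$, the Angel considers the finitely many members of $T$ with
  trace $o(x_0\cdots x_n)$, and plays the set $Q_n$ of their last states. For
  $q\in Q_n$, let $v_n(q)$ be one of those ending in $q$ for which $\mu^d$ is
  largest. If $n>0$, she lets $f_n(q)$ be the last state but one of $v_n(q)$.
  These moves are legal, and $Q_n\ne\emptyset$ if $o(x)\in o(L)$.

  Let $(q_n)$ be a thread, and let $q_n$ have priority $r$. The parent $v$ of
  $v_{n+1}(q_{n+1})$ has trace $o(x_0\cdots x_n)$ and ends in $q_n$. By
  maximality and \eqref{eq:sig},
  \[
    \mu^r\bigl(v_n(q_n)\bigr)\ \ge\ \mu^r(v)\ \ge\
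    \mu^r\bigl(v_{n+1}(q_{n+1})\bigr),
  \]
  and the second inequality is strict if $r$ is odd. Suppose that the least
  priority $p$ seen infinitely often on the thread is odd. Then
  $\mu^p(v_n(q_n))$ is eventually non-increasing, and decreases infinitely
  often. This is impossible.
\end{proof}

The idea of passing from compact sets to a uniform choice by determinacy is
due to Debs and Saint Raymond \cite{DSR96}, who assume analytic determinacy.
The bound on the sets $Q_n$ keeps our game Borel.

\begin{thm}\label{thm:finite}
  Let $A$ have finitely many hidden states and finitely many strong fairness
  constraints, and let $\Fair(C)$ be Borel. The following are equivalent:
  \begin{enumerate}
  \item $C\le A$;
  \item $C\sqsubseteq A$;
  \item the Angel wins the prophecy game.
  \end{enumerate}
  When they hold, a history variable, a prophecy variable with fibres of
  bounded finite size, and a refinement mapping are enough.
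\end{thm}
\begin{proof}
  1$\Rightarrow$2 is trivial.

  3$\Rightarrow$1. A winning strategy assigns a move $(Q(u),f_u)$ to each
  non-empty history $u$ of $C$. Extend the unfolding of $C$ to the pairs
  $(u,q)$ with $q\in Q(u)$, all initial when $|u|=1$. Put $(u,q)\to(u',q')$
  iff $u\to u'$ and $f_{u'}(q')=q$. This adds a prophecy variable with at most
  $k$ values. Since all threads over a fair run are fair, $(u,q)\mapsto q$ is
  a refinement mapping.

  2$\Rightarrow$3. Number the members of each $Q_n$. Each round then
  determines a letter of a finite alphabet, recording the size of $Q_n$, the
  map $f_n$ and the priorities. The existence of an unfair thread is an
  $\omega$-regular property of these letters, and so is Borel. Thus the
  winning condition is Borel. By Martin's theorem, games with a Borel winning
  condition on a pruned tree over an arbitrary set are determined
  \cite[Theorem 20.5]{Kechris}.

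  Suppose that the Demon has a winning strategy. The plays that follow it form
  a compact set, because the Angel has finitely many moves in each round. So
  the set $K$ of sequences $x$ played in them is compact. As the Demon wins
  all these plays, $K\sub\Fair(C)$. By lemma~\ref{lem:programs}, $K$ is matched
  by a compact $L\sub\Fair(A)$. The strategy of lemma~\ref{lem:thin} now beats
  the Demon's, a contradiction.
\end{proof}

\begin{cor}
  For finite strongly fair $C$ and $A$, it is decidable whether $C\le A$. If
  so, there is a proof in which all intermediate specifications are finite,
  and one can be computed.
\end{cor}
\begin{proof}
  The prophecy game now has finite alphabets and an $\omega$-regular winning
  condition. For such games, B\"uchi and Landweber \cite{BL} showed that one
  can compute the winner and a winning strategy with finite memory. In the
  proof of 3$\Rightarrow$1, replace the unfolding by the history variable that
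  records this memory and the Angel's last move.
\end{proof}

\subsection{Strong fairness in general}

A continuous surjection $f:X\to Y$ is \emph{compact-covering} if every compact
subset of $Y$ is the image of a compact subset of $X$. It is \emph{inductively
perfect} if its restriction to some closed $X'\sub X$ is onto $Y$, closed, and
has compact fibres. For metrizable spaces, this says that there is an usco map
$\Psi$ from $Y$ to $X$ with $\Psi(y)\sub f^{-1}(y)$ for all $y$: the values
of $\Psi$ are the fibres of the restriction. A $\mathbf\Pi^0_3$ space is a
$\mathbf\Pi^0_3$ subset of a Polish space.
\begin{quotation}\noindent
  \textbf{Theorem} (Debs and Saint Raymond \cite{DSR01}). Every
  compact-covering map between two $\mathbf\Pi^0_3$ spaces is inductively
  perfect if and only if $\omega_1^{L[\alpha]}<\omega_1$ for all
  $\alpha\in\N^\omega$.
\end{quotation}
This condition fails in $L$, and holds after the L\'evy collapse of an
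inaccessible cardinal. It implies that $\omega_1$ is inaccessible in $L$.

\begin{thm}\label{thm:indep}
  The following are equivalent:
  \begin{enumerate}
  \item $C\sqsubseteq A$ implies $C\le A$, for all countable strongly fair $C$
    and $A$;
  \item the same, for finitely branching $C$ and $A$ with finitely many
    initial states;
  \item $\omega_1^{L[\alpha]}<\omega_1$ for all $\alpha\in\N^\omega$.
  \end{enumerate}
  In particular, point 1 is equiconsistent with an inaccessible cardinal, and
  is independent of ZFC if such a cardinal is consistent.
\end{thm}
\begin{proof}
  1$\Rightarrow$2 is trivial.

  3$\Rightarrow$1. The space
  $X=\{(x,z)\in\Fair(C)\times\Fair(A)\mid o(x)=o(z)\}$ is $\mathbf\Pi^0_3$. If
  $C\sqsubseteq A$, its projection to $\Fair(C)$ is compact-covering by
  lemma~\ref{lem:programs}, and so is inductively perfect. Composing the
  resulting usco map with the other projection gives a compact matching. Apply
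  theorem~\ref{thm:main}.

  2$\Rightarrow$3. Let $f:X\to Y$ be compact-covering, where we may take $X$
  and $Y$ to be $\mathbf\Pi^0_3$ subsets of the Hilbert cube. Let $\varphi$ map
  $2^\omega$ continuously onto the cube. The sets
  \[
    Y'=\varphi^{-1}Y,\qquad
    X'=\{(y,z)\in Y'\times\varphi^{-1}X\mid\varphi(y)=f(\varphi(z))\}
  \]
  are $\mathbf\Pi^0_3$ in $2^\omega$ and $(2\times2)^\omega$.

  For a finite alphabet $\Sigma$, consider the tree of non-empty words over
  $\Sigma$, with the letters as initial states, and identify its runs with
  $\Sigma^\omega$. Any $\mathbf\Pi^0_3$ set of runs is defined by strong
  fairness constraints. Indeed its complement is a countable union of
  $G_\delta$ sets, the $i$-th of which consists of the runs that visit some
  $E_i$ infinitely often; take the constraints $(E_i,\emptyset)$. Let $C$ and
  $A$ be obtained in this way from $Y'$ and $X'$. In $C$ we observe the last
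  letter, and in $A$ the first component of the last letter.

  If $K\sub Y'$ is compact, choose a compact $L\sub X$ with $f(L)=\varphi(K)$.
  Then $X'\cap(K\times\varphi^{-1}L)$ is compact and matches $K$. So
  $C\sqsubseteq A$, and by point 2 there is a compact matching $\Phi$. The map
  $y\mapsto\varphi^{-1}(y)$ is usco. Hence so is
  \[
    \Psi(y)=\{\,\varphi(z)\mid (y',z)\in\Phi(y')\text{ for some }
    y'\in\varphi^{-1}(y)\,\},
  \]
  and $\Psi(y)\sub f^{-1}(y)$. Thus $f$ is inductively perfect, and the theorem
  of Debs and Saint Raymond gives point 3.
\end{proof}
\noindent
The specifications in point 2 have finite invisible nondeterminism. So by
theorem~\ref{thm:main}, the independence already concerns finite prophecy
variables, the kind used by Abadi and Lamport.

\section{Conclusion, and questions raised}

What prophecy adds to forward simulation is compactness. On runs, it allows a
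compact set of witnesses in place of a single one. On opens, it weakens the
preservation of all joins to the preservation of directed joins. Fairness
enters through the same topology. The properties that simulation can trade for
nondeterminism are the $G_\delta$ sets, and for them the method is complete
with respect to programs, given countable invisible nondeterminism. Under
strong fairness it stays complete while the hidden state and the number of
constraints are finite. In general, its completeness is a question of set
theory.

Some matters are left open. From section~\ref{sec:spec} onwards we compare
runs, so that all hidden choices belong to one agent. We do not know the
analogue of theorem~\ref{thm:main} for interfaces in which both agents make
hidden choices. We have not determined the exact complexity of deciding
$C\le A$ for finite systems. Finally, our arguments are classical. Point 2 of
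theorem~\ref{thm:weak} makes sense for formal topologies, and one would like
to know whether a simulation proof can be extracted from it in the predicative
type theory of \cite{HH}.

\end{document}
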